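\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\title{Adaptive Precision Cholesky without Breakdown,\\ at a Precision Independent of the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Low-precision matrix units can perform most of the work in a Cholesky factorization. Kulkarni, Demmel and Grigori recently proved element-wise error bounds for such factorizations. Their bounds assume that the factorization succeeds, and they guarantee success only when the precision grows with the dimension $n$. We remove both restrictions. For every positive semidefinite $A$ with positive diagonal and every $0<\epsilon\le1$, we compute a triangular $\hat L$ with $A\preceq\hat L\hat L^T\preceq A+\epsilon\diag(A)$. The factorization uses $\frac{n^3}{6}\bigl(1+O(4^{-b}\epsilon^{-2})\bigr)$ multiplications of $b$-bit integers. For example, INT8 attains $\epsilon=1/4$ for all $n\ge10^4$ with less than 10\% more multiplications than ordinary Cholesky. A version based on stochastic rounding fails with exponentially small probability. A deterministic version never fails, but spends a tunable fraction of its work in high precision. The factor can be stored in $\log_2(1/\epsilon)+O(1)$ bits per entry, which we prove optimal up to the additive constant. We also determine, up to a constant factor, when the existing floating-point algorithm can break down.
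\end{abstract}

\section{Introduction and Related Work}

There are two common ways to run a blocked Cholesky factorization on low-precision hardware. One rounds each panel to a short floating-point format before the trailing update, and uses the result as a preconditioner. The other emulates the update with integer slices, as in the Ozaki 1 scheme \cite{OOY}. Kulkarni, Demmel and Grigori \cite{KDG} analyze both. Let $A$ be $n\times n$, let $n_b$ be the block size, and put $D=\diag(\sqrt{a_{ii}})$ and $H=D^{-1}AD^{-1}$. Their Theorems 4.1 and 4.2 state that, \emph{if the factorization completes}, then $E=\hat L\hat L^T-A$ satisfies
\begin{equation}\label{eq:kdg}
|e_{ij}|\le\frac{\gamma}{1-\gamma}\sqrt{a_{ii}a_{jj}}.
\end{equation}
Here $\gamma\ge16(p+\frac12)n_b2^{-8p}$ for $p$ slices, and $\gamma\approx2\epsilon_l$ for a format with machine epsilon $\epsilon_l$. Their adaptive algorithms meet a given tolerance under the same proviso. Following \cite{Demmel}, they guarantee completion when $\lmin(H)>n\gamma/(1-\gamma)$. As they note, this covers no matrix with $n\ge3$ in FP8, and none with $n\ge511$ in FP16. When they repair a breakdown by perturbing the diagonal, the tolerance is no longer guaranteed.

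We ask instead for an algorithm that completes on every input and satisfies
\begin{equation}\label{eq:goal}
A\preceq\hat L\hat L^T\preceq A+\epsilon D^2 .
\end{equation}
This implies $|e_{ij}|\le\epsilon\sqrt{a_{ii}a_{jj}}$. It also bounds $\|D^{-1}ED^{-1}\|_2$ by $\epsilon$, whereas \eqref{eq:kdg} bounds this norm only by about $n\gamma$. For definite $A$, the preconditioned matrix $\hat L^{-1}A\hat L^{-T}$ then has condition number at most $1+\epsilon/\lmin(H)$.

Our starting point is Wilkinson's analysis of Cholesky in fixed-point arithmetic with exact inner products \cite[Ch.~4]{Wilkinson}. Treating rounding errors as a random matrix goes back to Goldstine and von Neumann \cite{GvN}. Tropp \cite[Thm.~5.2]{TroppICM} analyzes a stylized floating-point Cholesky with stochastic rounding by matrix martingales. His error is of order $u\sqrt{n\|A\|_2}$ up to logarithms, for unit roundoff $u$, and so still grows with $n$. Higham and Pranesh \cite{HP} scale and shift $A$ to avoid breakdown in half precision. Precisions are chosen per tile in \cite{AMLKF,CMALK}, and slice counts are chosen adaptively for block LU in \cite{CM}. Lister, Mary and Scott \cite{LMS} store each entry of an incomplete factor in a precision determined by its size, but compute in high precision. Treating a few large entries separately from an INT8 product is familiar in machine learning \cite{Dettmers}. Table~\ref{tab:bits} compares the precisions that the different analyses require.

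\begin{table}[h]
\centering
\caption{Bits per entry needed to guarantee \eqref{eq:goal} for all $A$, omitting lower-order terms.}
\label{tab:bits}
\begin{tabular}{ll}
\toprule
Method & Bits\\
\midrule
Ozaki 1, analysis of \cite{KDG} & $\log_2(nn_b/\epsilon)$\\
Floating point, analysis of \cite{KDG} & $\log_2(n/\epsilon)$\\
The same algorithm, Theorems~\ref{thm:fp} and~\ref{thm:sharp} & $\log_2(\sqrt{nn_b}/\epsilon)$\\
Fixed point \cite{Wilkinson}, skipping leading zeros & $\log_2(\sqrt n/\epsilon)$ on average\\
Theorem~\ref{thm:main} & $\log_2(1/\epsilon)$ on average\\
Lower bound, Theorem~\ref{thm:lower} & $\log_2(1/\epsilon)$ on average\\
\bottomrule
\end{tabular}
\end{table}

\section{Contributions}

\begin{itemize}
\item Our main result, Theorem~\ref{thm:main}, is an adaptive integer Cholesky factorization that attains \eqref{eq:goal} with no assumption of success or of conditioning. The average number of slice products per multiplication does not grow with $n$.
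\item The deterministic version rests on an online procedure that rounds a symmetric matrix to a grid of spacing $\eta$ with spectral error at most $\eta\sqrt n$, in $O(n^3)$ operations (Lemma~\ref{lem:feedback}).
\item With $p(p+1)/2$ dense INT8 products per update, the number used by Ozaki 1, we obtain an element-wise bound smaller than \eqref{eq:kdg} by a factor of at least $n_b/5$ (Theorem~\ref{thm:emu}).
\item For the floating-point algorithm of \cite{KDG}, we lower the success threshold from about $2nu$ to $u\sqrt{2nn_b}$ and show that this order is sharp (Theorems~\ref{thm:fp} and~\ref{thm:sharp}). An adaptive variant lowers it to $O(u\sqrt{\log n})$ (Theorem~\ref{thm:adaptfp}).
\item No method attaining \eqref{eq:goal} can store its factors in fewer bits than ours, apart from a constant number of bits per entry. This holds for every group of leading columns at once (Theorem~\ref{thm:lower}).
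\end{itemize}

Section~\ref{sec:bg} proves two rounding lemmas. Section~\ref{sec:chol} treats a fixed precision, Section~\ref{sec:adapt} gives the adaptive algorithms, and Section~\ref{sec:lower} proves the lower bound.

\section{Background}\label{sec:bg}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\preceq$ for the semidefinite order, and $\mathbf e_i$ for the unit vectors. Submatrices are in MATLAB notation. Throughout, $n\ge2$, and $A$ is positive semidefinite with positive diagonal.

\subsection{Stochastic Rounding}

Stochastic rounding sends a number to one of its two neighbors so that the error has mean zero. In a factorization, the numbers to be rounded depend on earlier errors, so the errors are not independent. They can still be compared with independent Gaussians. This comparison is known, including the constant $\pi/8$ \cite[Cor.~4.11]{Ercan}; see also \cite{ZS}. We include the short proof.

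\begin{lemma}\label{lem:sr}
Let $X$ be a symmetric $n\times n$ matrix with zero diagonal whose subdiagonal entries are generated one at a time. Suppose that, given the past, each entry has mean zero and takes at most two values, at distance at most $\eta$. Then with probability at least $1-\delta$,
\[
\|X\|\le\eta\sqrt{\pi/2}\,\bigl(\sqrt n+\sqrt{\ln(2/\delta)}\bigr).
\]
\end{lemma}

\begin{proof}
Let $g$ be standard normal with density $\varphi$. A centered variable with two values at distance $\eta'\le\eta$ can be realized as $z=\eta'(\mathbf 1_{g>t}-\beta)$, where $\beta=\Pr(g>t)$. Then $z=\E[sg\mid z]$ with $s=\eta'\beta(1-\beta)/\varphi(t)$. The square $[-|t|,|t|]^2$ contains the disc of radius $|t|$, so
\[
4\beta(1-\beta)=1-\Pr(|g|\le|t|)^2\le e^{-t^2/2}.
\]
Hence $s\le s_0:=\eta\sqrt{\pi/8}$. By Jensen's inequality, $\E f(z)\le\E f(s_0g)$ for every convex $f$.

Now let $f$ be a convex function of $X$. Conditioning on the past, we may replace the last entry by an independent copy of $s_0g$ without decreasing $\E f$. Averaging over this copy leaves a convex function of the earlier entries, so we can repeat the step. Adding independent centered diagonal entries does not decrease $\E f$ either. Thus $\E f(X)\le\E f(s_0W)$, where $W$ is symmetric with independent Gaussian entries, of variance $1$ off the diagonal and $2$ on it.

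We have $\E\lmax(W)\le2\sqrt n$ \cite[Thm.~II.11]{DS}, and $\lmax(W)$ is a $\sqrt2$-Lipschitz function of standard normal variables. Gaussian concentration \cite[Thm.~5.5]{BLM} gives $\E e^{t\lmax(W)}\le e^{2t\sqrt n+t^2}$ for $t>0$. Taking $f(X)=e^{t\lmax(\pm X)/s_0}$ and using Markov's inequality, we get $\Pr\bigl(\|X\|>2s_0(\sqrt n+t)\bigr)\le2e^{-t^2}$.
\end{proof}

\subsection{Rounding with Feedback}

We next obtain a bound of the same order without randomness. Before each entry is rounded, we announce a target for its error. The construction combines the Schur parametrization of contractions \cite{Const} with nearest-plane rounding \cite{Babai}. General methods for derandomizing matrix concentration appear in \cite{WLZ}. Here we need an online method of cubic cost.

\begin{lemma}\label{lem:feedback}
Given $\eta>0$, there is a deterministic procedure with the following property. For $k=1,\dots,n$ and $i=k,\dots,n$, in this order, it announces a number $c_{ik}$ and then receives a number $x_{ik}$. Suppose that $x_{kk}=c_{kk}$, and that $|x_{ik}-c_{ik}|\le\eta/2$ for $i>k$. Then the symmetric matrix $X$ with these entries satisfies $\|X\|\le\eta\sqrt n$. The procedure uses $O(n^3)$ operations.
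\end{lemma}

\begin{proof}
Scale so that $\eta\sqrt n=1$. We maintain a lower triangular $G$ and a strictly lower triangular $V$ with $GG^T+VV^T=I$, starting from $G=I$ and $V=0$. In step $k$, set $\xi_1=\dots=\xi_k=0$. For $i=k,\dots,n$, announce
\[
c_{ik}=\sum_{j<k}(g_{ij}v_{kj}+v_{ij}g_{kj})+g_{kk}\sum_{k<j<i}g_{ij}\xi_j ,
\]
and for $i>k$ set $\xi_i=(x_{ik}-c_{ik})/(g_{kk}g_{ii})$. At the end of the step, set $V[:,k]=G\xi$ and then $G\gets GM$, where $M$ is the Cholesky factor of $I-\xi\xi^T$. With $t_i=1-\sum_{j\le i}\xi_j^2$, this factor is
\[
m_{jj}=\sqrt{t_j/t_{j-1}},\qquad m_{ij}=-\xi_i\xi_j/\sqrt{t_jt_{j-1}}\quad(i>j).
\]
So $GM$ can be formed in $O(n^2)$ operations using running sums \cite{GGMS}.

The step preserves $GG^T+VV^T$ and leaves the first $k$ columns of $G$ unchanged. By the choice of $\xi_i$, it makes $x_{ik}=(GV^T+VG^T)_{ik}$ for $i\ge k$, and later steps do not affect these entries. At the end, therefore,
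\[
I\pm X=(G\pm V)(G\pm V)^T\succeq0 ,
\]
which is the desired bound.

It remains to show that every $t_i$ and $g_{ii}$ stays positive. Let $y_{ik}=g_{ii}^2$ at the start of step $k$, and let $z_{ik}=g_{kk}^2t_{i-1}$ during step $k$. Then $y_{i1}=1$ and $z_{k+1,k}=y_{kk}$. For $i>k$, with $d=x_{ik}-c_{ik}$,
\begin{equation}\label{eq:rec}
z_{i+1,k}=z_{ik}-\frac{d^2}{y_{ik}},\qquad
y_{i,k+1}=y_{ik}\frac{z_{i+1,k}}{z_{ik}}=y_{ik}-\frac{d^2}{z_{ik}} .
\end{equation}
Put $\phi(s)=\sqrt{1-s/(2n)}$. For $s\le2n-1$, the number $\phi(s)-1/(4n\phi(s))$ is positive, and its square exceeds $\phi(s)^2-1/(2n)=\phi(s+1)^2$. Since $d^2\le1/(4n)$ and $i+k\le2n-1$ in \eqref{eq:rec}, induction shows that $y_{ik}$ and $z_{ik}$ are positive and at least $\phi(i+k)$.
\end{proof}

The cost can be reduced by tiling. Suppose that $N$ divides $n$, and split the indices into $N$ equal groups. Run one copy of the procedure on each group, to handle the diagonal blocks of $X$. Run one copy on the union of each two groups, to handle the block between them, and reply $x_{ik}=c_{ik}$ to its other announcements. Every block of $X$ then has norm at most $\eta\sqrt{2n/N}$. Thus
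\begin{equation}\label{eq:tile}
\|X\|\le\eta\sqrt{2Nn}\qquad\text{at a cost of }O(n^3/N)\text{ operations.}
\end{equation}
Appendix~\ref{app} shows that running the procedure in floating point with $3\log_2n+O(1)$ bits multiplies these bounds by at most $3$.

\section{Mixed-Precision Cholesky}\label{sec:chol}

Algorithm~\ref{alg} computes a factor $L=\tau Q$ of $H$, with $Q$ an integer matrix. Each entry is rounded once, when it is created, and the rounded value is used from then on. The integer sums in line~\ref{line:sum} are exact, so they may be evaluated in any order. In particular, they may be organized into panel factorizations and trailing SYRK updates. The other lines take $O(n^2)$ scalar operations, which can also be done exactly on rational data. Our analysis uses only $h_{ii}\le1$, so an implementation may round $D$ upward.

\begin{algorithm}
\caption{Integer Cholesky}\label{alg}
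\begin{algorithmic}[1]
\Require $H=D^{-1}AD^{-1}$, shift $\sigma\ge0$, spacing $\tau>0$, a rule for the offsets $c_{ik}$
\Ensure $\hat L=DL$, where $L=\tau Q$
\For{$k=1,\dots,n$}
\State\label{line:sum} $s_{ik}\gets(H+\sigma I)_{ik}-\tau^2\sum_{j<k}q_{ij}q_{kj}$ for $i\ge k$
\State $x_{kk}\gets c_{kk}$; \textbf{fail} if $s_{kk}+c_{kk}\le0$
\State $q_{kk}\gets\lceil\sqrt{s_{kk}+c_{kk}}/\tau\rceil$
\For{$i=k+1,\dots,n$}
\State $q_{ik}\gets$ the integer nearest to $(s_{ik}+c_{ik})/(\tau^2q_{kk})$
\State $x_{ik}\gets\tau^2q_{ik}q_{kk}-s_{ik}$
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

Let $X$ be the symmetric matrix with entries $x_{ik}$. Note that $|x_{ik}-c_{ik}|\le\tau l_{kk}/2$. Let $\alpha$ be an upper bound on the pivots $l_{kk}$, and put $\eta=\alpha\tau$. We consider three rules. Each has a number $\omega$ such that
\begin{equation}\label{eq:omega}
\|X\|\le\alpha\tau\omega .
\end{equation}
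\begin{itemize}
\item \emph{Nearest.} All offsets are zero, as in \cite{Wilkinson}. Bounding the row sums gives $\omega=n/2$.
\item \emph{Stochastic.} We take $c_{kk}=0$, and draw $c_{ik}$ uniformly from $[-\tau l_{kk}/2,\tau l_{kk}/2]$. This is stochastic rounding. By Lemma~\ref{lem:sr}, \eqref{eq:omega} holds with probability at least $1-\delta$ for $\omega=\sqrt{\pi/2}\,(\sqrt n+\sqrt{\ln(2/\delta)})$.
\item \emph{Feedback.} The offsets come from Lemma~\ref{lem:feedback}. Then $\omega=\sqrt n$, or $\omega=\sqrt{2Nn}$ with the tiling \eqref{eq:tile}.
\end{itemize}
If only part of $X$ has been formed, we complete it with zeros under the first two rules, and with the announced values under the third. So \eqref{eq:omega} also applies to unfinished runs.

\begin{lemma}\label{lem:res}
If Algorithm~\ref{alg} reaches step $k$ and $\|X[1{:}k,1{:}k]\|<\lmin(H)+\sigma$, then it does not fail in step $k$. If it completes, then
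\begin{equation}\label{eq:res}
LL^T=H+\sigma I+X+F,\qquad F\text{ diagonal},\quad0\le f_{kk}\le2\tau l_{kk}.
\end{equation}
\end{lemma}

\begin{proof}
Put $f_{kk}=l_{kk}^2-s_{kk}-c_{kk}$. It lies in $[0,2\tau l_{kk}]$ because $l_{kk}$ is a square root rounded up to the grid. The entries of \eqref{eq:res} are now just the definitions of $x_{ik}$ and $f_{kk}$.

On reaching step $k$, set $f_{kk}=0$ and let $L'=L[1{:}k,1{:}k-1]$. The leading $k\times k$ block of $H+\sigma I+X+F$ is positive definite by hypothesis, and it equals $L'L'^T+(s_{kk}+c_{kk})\mathbf e_k\mathbf e_k^T$. Since $L'L'^T$ is singular, $s_{kk}+c_{kk}>0$.
\end{proof}

\subsection{Emulation Case}

We first fix the number of slices. The next theorem combines Wilkinson's element-wise bound with Karatsuba's identity, which has also been used for emulation in \cite{UOI}.

\begin{theorem}\label{thm:emu}
Run Algorithm~\ref{alg} with $\sigma=0$, $1/\tau=63\cdot128^{p-1}$, and the nearest or stochastic rule. Each trailing update can be done exactly with $p(p+1)/2$ dense INT8 SYRKs. If the algorithm completes, then
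\[
|e_{ij}|\le2\tau\sqrt{a_{ii}a_{jj}}\le4.1\cdot2^{-7p}\sqrt{a_{ii}a_{jj}} .
\]
If $\lmin(H)>\tau\omega$, it completes with $\|LL^T-H\|\le\tau(\omega+2)$. Under the stochastic rule, this last statement holds with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
Since $s_{kk}\le1$ and $1/\tau$ is an integer, we may take $\alpha=1$. Then $|x_{ik}|\le\tau$, and the bounds follow from \eqref{eq:omega} and Lemma~\ref{lem:res}.

If some $|l_{ik}|\ge1$ with $i>k$, step $i$ is bound to fail and we may stop. Otherwise the panel of $Q$ can be written as $\sum_{j=0}^{p-1}128^jQ_j$, where the entries of $Q_j$ lie in $[-64,63]$. Each sum $Q_j+Q_{j'}$ is an INT8 matrix, and
\[
Q_jQ_{j'}^T+Q_{j'}Q_j^T=(Q_j+Q_{j'})(Q_j+Q_{j'})^T-Q_jQ_j^T-Q_{j'}Q_{j'}^T .
\]
So $p+\binom p2$ SYRKs suffice.
\end{proof}

The constant in \cite[Thm.~4.1]{KDG} is at least $16(p+\frac12)n_b2^{-8p}+4n_b2^{-53}$. For $p\le7$ the first term, and for $p\ge8$ the second, exceeds our bound by a factor of at least $n_b/5$. The price is that the updates must be accumulated exactly, in integers of about $14p$ bits.

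\subsection{Floating-Point Case}

We now analyze the floating-point version of \cite[Algorithm 5]{KDG}, which we call the \emph{rounded-panel algorithm}. It factors the diagonal block and solves for the panel in high precision. It then rounds the panel and subtracts the rounded panel times its transpose from the trailing matrix. As in the discussion of failures in \cite[Sec.~4.3]{KDG}, we neglect underflow and high-precision roundoff. A rounded entry then satisfies $|\tilde l-l|\le u|\tilde l|$, where $u$ is the unit roundoff.

Let $B$ be the block diagonal part of the factor. Let $\tilde L$ consist of $B$ and the \emph{rounded} panels, and let $\Delta$ hold the errors $\tilde l-l$. The triangular solves give $A_{JI}=\sum_{K<I}\tilde L_{JK}\tilde L_{IK}^T+L_{JI}B_{II}^T$ for $J>I$, and the diagonal blocks are reproduced exactly. Therefore
\begin{equation}\label{eq:panel}
\tilde E:=\tilde L\tilde L^T-A=\Delta B^T+B\Delta^T .
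\end{equation}

\begin{theorem}\label{thm:fp}
If the rounded-panel algorithm completes, then
\[
|\tilde e_{ij}|\le u\sqrt{a_{ii}a_{jj}}\qquad\text{and}\qquad\|D^{-1}\tilde ED^{-1}\|\le u\sqrt{2nn_b}.
\]
It completes whenever $\lmin(H)>u\sqrt{2nn_b}$.
\end{theorem}

\begin{proof}
Row scaling preserves relative errors, so assume $A=H$. Since $\tilde E$ has zero diagonal, the rows of $\tilde L$ have norm $1$. Hence $\|\Delta[i,:]\|\le u$ and $\|B[j,:]\|\le1$, which gives the element-wise bound. Each block of $B$ has norm at most $\sqrt{n_b}$, and row $i$ of $\Delta$ meets only blocks that precede $i$. For a unit vector $x$, Cauchy--Schwarz gives
\begin{equation}\label{eq:quad}
|x^T\tilde Ex|\le2u\sqrt{n_b}\sum_{i\ge2}|x_i|\,\|x[1{:}i-1]\|
\le2u\sqrt{n_b}\Bigl((n-1)\sum_{j<i}x_i^2x_j^2\Bigr)^{1/2}
\le u\sqrt{2(n-1)n_b}.
\end{equation}

Suppose now that pivot $k$ is the first that is not positive. The rows of $L'=\tilde L[1{:}k,1{:}k-1]$ have norm $1$, except for the last, which has norm $t\ge1$. On the leading $k\times k$ block,
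\[
L'L'^T=H+\Delta B^T+B\Delta^T+(t^2-1)\mathbf e_k\mathbf e_k^T .
\]
Take a unit vector $x$ with $L'^Tx=0$. Repeating \eqref{eq:quad} with $\|\Delta[k,:]\|\le ut$ gives
\[
\lmin(H)\le u\sqrt{2(n-1)n_b}+2u\sqrt{n_b}\,(t-1)|x_k|-(t^2-1)x_k^2\le u\sqrt{2(n-1)n_b}+u^2n_b ,
\]
where we used $t^2-1\ge(t-1)^2$. If $\lmin(H)>u\sqrt{2nn_b}$, then $u\sqrt{n_b}<1/\sqrt{2n}$, because $\lmin(H)\le1$. The right-hand side is then less than $u\sqrt{2nn_b}$, a contradiction.
\end{proof}

\subsection{Factorization Failures}

For $n\gg n_b$, this threshold is within a factor of about $\sqrt2$ of the truth.

\begin{theorem}\label{thm:sharp}
Let $n-n_b$ be positive and even, and fix $0<c<1-n_b/n$. Consider binary formats with rounding to nearest. For all sufficiently small $u$, the rounded-panel algorithm fails on a matrix $A=vv^T+\lambda I$ with $\lambda=cu\sqrt{nn_b}$ and $a_{ii}=1+O(u)$. In particular, $\lmin(H)\ge(1-O(u))\,cu\sqrt{nn_b}$.
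\end{theorem}

\begin{proof}
Implied constants may depend on $n$. Let $f$ be the indicator vector of the first block. Let $s$ vanish on that block, with its other entries half $+1$ and half $-1$. Put $v_i=1$ for $i\le n_b$, and $v_i=\sqrt{1+\lambda}\,(1+u+s_iu^2)$ otherwise. For $i>n_b$ we get $l_{i1}=1+u+s_iu^2$, which rounds to $1+u+s_iu$. So $\Delta[:,1]=us+O(u^2)$ and $B[:,1]=f+O(u)$.

Suppose that the algorithm completes. Row $i$ of $\tilde L$ has squared norm $a_{ii}=1+O(u)$, and its first entry is $1+O(u)$. All its other entries are therefore $O(u^{1/2})$, and their rounding errors are $O(u^{3/2})$. By \eqref{eq:panel}, $\tilde E=u(sf^T+fs^T)+O(u^2)$.

Let $f_0=f-(n_b/n)\mathbf 1$ and $x=f_0/\|f_0\|-s/\|s\|$. Then $\|x\|^2=2$, $v^Tx=O(u)$, $f^Tx=\sqrt{n_b(1-n_b/n)}$ and $s^Tx=-\sqrt{n-n_b}$. Hence
\[
\|\tilde L^Tx\|^2=2\lambda-2(1-n_b/n)\,u\sqrt{nn_b}+O(u^2),
\]
which is negative for small $u$. This is a contradiction.
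\end{proof}

So no shift $CuD^2$ with an absolute constant $C$ makes the rounded-panel algorithm safe. To remove the dependence on $n$, we must change the algorithm.

\section{Adaptive Precision Algorithms}\label{sec:adapt}

\subsection{Adaptive Precision with Integer Slices}

The rows of $L$ have norm about $1$, so a typical entry has size at most about $1/\sqrt n$. By \eqref{eq:omega}, a spacing of order $\epsilon/\sqrt n$ is fine enough. The two factors of $\sqrt n$ cancel, so a typical $q_{ik}$ is $O(1/\epsilon)$.

To exploit this, fix $b\ge2$. Write each integer in base $2^b$ with digits in $[-2^{b-1},2^{b-1}-1]$, and let $p_{ik}\ge1$ be the number of digits of $q_{ik}$. A product $q_{ik}q_{jk}$ in line~\ref{line:sum} then costs $p_{ik}p_{jk}$ multiplications of $b$-bit integers. The lowest digits form a dense matrix, and the higher digits form sparse ones.

\begin{theorem}\label{thm:main}
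Let $A$ be positive semidefinite with positive diagonal, and let $0<\epsilon\le1$. Choose one of the three rules, with its $\omega$, and run Algorithm~\ref{alg} with
\[
\alpha=\sqrt{1+\epsilon},\qquad\sigma=\frac\epsilon2,\qquad\tau=\frac{\epsilon}{2\alpha(\omega+2)} .
\]
Put $\nu=(1+\epsilon)(\omega+2)/\sqrt n$.
\begin{enumerate}
\item[(a)] The algorithm completes, and $A\preceq\hat L\hat L^T\preceq A+\epsilon D^2$. This holds always under the nearest and feedback rules, and with probability at least $1-\delta$ under the stochastic rule. Under every rule, every completed run satisfies $|e_{ij}|\le\epsilon\sqrt{a_{ii}a_{jj}}$.
\item[(b)] In a completed run, the number of $b$-bit multiplications in line~\ref{line:sum} is at most
\[
\frac{n^3}{6}\left(1+\Bigl(\frac{12\nu}{2^b\epsilon}\Bigr)^2\right).
\]
\item[(c)] For each $1\le r\le n$, the lower triangular part of the first $r$ columns of $Q$ can be encoded with $\log_2\bigl(13\nu\sqrt{n/r}/\epsilon\bigr)$ bits per entry on average.
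\end{enumerate}
If $\lmin(H)\ge\epsilon/2$, we may take $\sigma=0$ instead. The semidefinite inequalities in (a) are then replaced by $\|D^{-1}ED^{-1}\|\le\epsilon/2$.
\end{theorem}

Under the stochastic rule, $\nu=O(1)$ even for $\delta=e^{-n}$. Under the feedback rule, $\nu=O(\sqrt N)$, and the offsets cost $O(n^3/N)$ high-precision operations. Under the nearest rule, $\nu$ has order $\sqrt n$.

\begin{proof}
(a) Put $\rho=\alpha\tau\omega$, so that $\rho+2\alpha\tau=\epsilon/2$. Suppose that the algorithm reaches step $k$ with all earlier pivots at most $\alpha$. Then $|c_{kk}|\le\rho$. This is trivial under the first two rules, and it follows from \eqref{eq:omega} under the third. Hence
\[
s_{kk}+c_{kk}\le1+\sigma+\rho\le\alpha^2-2\alpha\tau\le(\alpha-\tau)^2 .
\]
If step $k$ does not fail, then $l_{kk}\le\alpha$. By induction $\alpha$ bounds all pivots, so \eqref{eq:omega} applies.

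When $\|X\|\le\rho$, we have $\|X\|<\lmin(H)+\sigma$, and Lemma~\ref{lem:res} shows that no step fails. By \eqref{eq:res},
\[
(\sigma-\rho)I\preceq LL^T-H\preceq(\sigma+\rho+2\alpha\tau)I .
\]
This gives the stated spectral bounds for both choices of $\sigma$, and they imply the element-wise bound. In any completed run of the stochastic rule, $x_{kk}=0$ and $|x_{ik}|\le\alpha\tau$, so the element-wise bound also follows directly from \eqref{eq:res}.

(b) By the element-wise bound, the rows of $L$ have norm at most $\alpha$. Thus
\begin{equation}\label{eq:frob}
\|Q\|_F^2\le n\alpha^2/\tau^2=4\nu^2n^2/\epsilon^2 .
\end{equation}
An integer $q$ with two digits has $|q|\ge2^{b-1}$. One with $p\ge3$ digits has $|q|\ge2^{b(p-2)}$. So $|q|\ge2^{b+p-3}$ whenever $p\ge2$. Since $p^2-1\le3\cdot4^{p-2}$ for $p\ge2$, every entry satisfies
\begin{equation}\label{eq:digits}
p_{ik}^2\le1+12\cdot4^{-b}q_{ik}^2 .
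\end{equation}
Using $p_{ik}p_{jk}\le(p_{ik}^2+p_{jk}^2)/2$, the number of multiplications is
\[
\sum_k\sum_{k<j\le i}p_{ik}p_{jk}\le\sum_k\frac{n-k+1}{2}\sum_{i>k}p_{ik}^2\le\frac{n^3-n}{6}+6n\,4^{-b}\|Q\|_F^2 .
\]
Now apply \eqref{eq:frob}.

(c) The first $r$ columns have $m'=r(2n-r+1)/2\ge rn/2$ entries. By \eqref{eq:frob}, they form an integer point in the ball of radius $R=2\nu n/\epsilon$ in $\mathbb R^{m'}$. The unit cubes centered at such points lie in the ball of radius $R+\sqrt{m'}/2$. The unit ball has volume at most $(2\pi e/m')^{m'/2}$. So the number of points is at most the $m'$-th power of
\[
\sqrt{2\pi e}\,\Bigl(\frac{R}{\sqrt{m'}}+\frac12\Bigr)\le\sqrt{2\pi e}\,\Bigl(2\sqrt2+\frac14\Bigr)\frac\nu\epsilon\sqrt{\frac nr}\le\frac{13\nu}{\epsilon}\sqrt{\frac nr},
\]
where we used $\nu\ge1+\epsilon\ge2\epsilon$.
\end{proof}

For example, take the stochastic rule with $b=8$, $\epsilon=1/4$, $\delta=10^{-9}$ and any $n\ge10^4$. Then $\nu<1.67$, and the count in (b) is below $1.1\,n^3/6$. For the 8-bit format E4M3, the bound of \cite{KDG} is $0.36$. That bound is only element-wise, and it assumes success.

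The excess in (b) consists of sparse products. If only dense products are wanted, give all entries in one row of a panel the largest digit count found among them. Stack the extra digits as extra rows, so that the update is a single dense SYRK. In \eqref{eq:digits}, $q_{ik}^2$ is then replaced by the sum of squares over that row of the panel. This multiplies the excess in (b) by at most $n_b$, and the relative cost is still independent of $n$.

\subsection{Adaptive Precision with Floating Point}

The same idea applies to floating-point formats. It uses only dense products, but loses a factor $\sqrt{\log n}$. Consider a format with machine epsilon $\epsilon_l$, smallest normal number $\mu$, and gradual underflow. We neglect overflow and high-precision roundoff.

Fix $0<\theta\le1$, and factor $H+\sigma I$ as follows. In step $k$, fail if any remaining diagonal entry of the Schur complement is not positive. Otherwise set $l_{kk}=\sqrt{s_{kk}}$ and $y_i=s_{ik}/l_{kk}$ for $i>k$. If $\|y\|^2>(1+\sigma)/\theta$, keep $y$ in high precision. If not, round each $y_i$ stochastically. The result is column $k$ of $L$, and it is used in all later steps. Each trailing update is then one low-precision SYRK, plus a high-precision SYRK with the columns that were kept.

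\begin{theorem}\label{thm:adaptfp}
Suppose that
\[
\gamma:=\epsilon_l\sqrt{\tfrac12(1+\theta^{-1}+n\mu^2)\ln(2n/\delta)}<1,
\]
and let $\sigma=\gamma/(1-\gamma)$. With probability at least $1-\delta$, the algorithm completes, keeps at most $\theta n$ columns in high precision, and attains \eqref{eq:goal} with $\epsilon=2\gamma/(1-\gamma)$.
\end{theorem}

\begin{proof}
We use \cite[Thm.~2.3]{TroppF} in the following form. Let $Y_j$ be adapted and $V_j$ predictable symmetric $n\times n$ matrices, with $\log\E_{j-1}e^{tY_j}\preceq t^2V_j/8$ for all $t>0$. If $\sum V_j\preceq vI$ always, then $\Pr(\lmax(\sum Y_j)\ge\sigma)\le ne^{-2\sigma^2/v}$.

Let $\alpha^2=1+\sigma$, and define $X$ by $x_{ik}=l_{kk}(l_{ik}-y_i)$ for $i>k$, with all other entries in the lower triangle zero. Given the past, a rounded entry $x_{ik}$ has mean zero and two values at a distance $\eta_{ik}$ with
\[
\eta_{ik}^2\le\alpha^2\epsilon_l^2\bigl(\min(y_i^2,l_{ik}^2)+\mu^2\bigr).
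\]
By Hoeffding's lemma, $Y=\pm x_{ik}(\mathbf e_i\mathbf e_k^T+\mathbf e_k\mathbf e_i^T)$ satisfies the hypothesis with $V=\eta_{ik}^2(\mathbf e_i\mathbf e_i^T+\mathbf e_k\mathbf e_k^T)$.

The sum of these matrices $V$ is diagonal. We bound its $i$-th entry. If step $i$ was executed, then $\sum_{k<i}l_{ik}^2<\alpha^2$, and column $i$ has $\|y\|^2\le\alpha^2/\theta$ if it was rounded. Otherwise, row $i$ had squared norm below $\alpha^2$ before the last executed step, and that step has $y_i^2\le\alpha^2/\theta$ if it was rounded. In both cases we may take $v=\alpha^4\epsilon_l^2(1+\theta^{-1}+n\mu^2)$. Since $\sigma=\alpha^2\gamma$, we get $\|X\|<\sigma$ with probability at least $1-\delta$.

On this event $H+\sigma I+X$ is positive definite. The proof of Lemma~\ref{lem:res}, applied to the indices $1,\dots,k-1,i$, shows that diagonal entry $i$ is positive in step $k$. So the algorithm completes, and $LL^T=H+\sigma I+X$. Finally, $\|L\|_F^2=n\alpha^2$, so at most $\theta n$ columns have squared norm above $\alpha^2/\theta$.
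\end{proof}

In FP16, with $n=10^6$, $\theta=1/20$ and $\delta=10^{-3}$, this gives $\epsilon<0.03$. Under the same neglect of high-precision roundoff, the guarantee of \cite{KDG} ends before $n=511$.

\section{Lower Bounds}\label{sec:lower}

A volume argument shows that Theorem~\ref{thm:main}(c) cannot be improved by more than a constant number of bits per entry. It applies to any number format and any algorithm, randomized or not.

\begin{theorem}\label{thm:lower}
Let $1\le r\le n$, and let $m=r(2n-r-1)/2$ be the number of subdiagonal entries in the first $r$ columns. Let $\mathcal C$ be a finite set of $n\times r$ matrices. Suppose that every positive semidefinite $H$ with unit diagonal has a lower triangular $L$ with $0\preceq LL^T-H\preceq\epsilon I$ and $L[:,1{:}r]\in\mathcal C$. Then
\[
\frac{\log_2|\mathcal C|}{m}\ge
\begin{cases}
\log_2(2/\epsilon),&r=n,\\
\log_2\bigl(\sqrt{n/r}/(3\epsilon)\bigr),&r<n.
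\end{cases}
\]
\end{theorem}

\begin{proof}
The first $r$ columns of $L$ determine the first $r$ columns of $LL^T$. So if $H$ and $H'$ are served by the same element of $\mathcal C$, then $\|(H-H')[:,1{:}r]\|\le\epsilon$. We will also use a consequence of the Brunn--Minkowski inequality: if $K$ is a convex body and $S-S\subseteq\epsilon K$, then the closure of $S$ has volume at most $\vol(\frac\epsilon2K)$.

Let $K_r\subset\mathbb R^{\binom r2}$ be the set of symmetric $r\times r$ matrices with zero diagonal and norm at most $1$. For $r=n$, consider the matrices $H=I+Z$ with $Z\in K_n$. Each element of $\mathcal C$ serves a set of $Z$ of volume at most $(\epsilon/2)^m\vol(K_n)$. This proves the first bound.

For $r<n$, take $Z\in\frac12K_r$, and take $Y\in\mathbb R^{(n-r)\times r}$ with $|y_{ij}|\le(2r)^{-1/2}$. The diagonal entries of $Y(I+Z)^{-1}Y^T$ are at most $1$. Hence, for a suitable diagonal $\Lambda\succeq0$, the matrix
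\[
H=\begin{pmatrix}I+Z&Y^T\\Y&Y(I+Z)^{-1}Y^T+\Lambda\end{pmatrix}
\]
is positive semidefinite with unit diagonal. Two pairs $(Z,Y)$ served by the same element differ by a point of $\epsilon(K_r\times\mathcal B^r)$, where $\mathcal B$ is the unit ball of $\mathbb R^{n-r}$. Comparing volumes gives
\[
|\mathcal C|\ge\epsilon^{-\binom r2}\left(\frac{2}{\epsilon\sqrt{\pi e}}\sqrt{\frac{n-r}{r}}\right)^{r(n-r)} .
\]
Put $w=\binom r2/m$. Since $m\ge rn/2$, the weighted arithmetic--geometric mean inequality gives
\[
\Bigl(\frac nr\Bigr)^{w}\Bigl(\frac n{n-r}\Bigr)^{1-w}\le\frac{n(r-1)/2+nr}{m}\le3 .
\]
Therefore $|\mathcal C|^{1/m}\ge2(3\pi e)^{-1/2}\sqrt{n/r}/\epsilon\ge\sqrt{n/r}/(3\epsilon)$.
\end{proof}

For the whole factor, the gap between the two bounds is $\log_2(13\nu/2)$ bits per entry, apart from the $n$ pivots. This is less than $4$ when $\nu\le2$.

The theorem also shows that the precision must adapt. If $r<n/(9\cdot4^b\epsilon^2)$ and $r<n$, then $bm$ bits cannot describe the first $r$ columns. So a fraction of the columns of order $4^{-b}\epsilon^{-2}$ needs more than $b$ bits per entry. This is the same order as the excess in Theorem~\ref{thm:main}(b).

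\section{Conclusions and Future Work}

A low-precision Cholesky factorization can be guaranteed to complete with a prescribed spectral backward error, using an average precision that depends only on the tolerance. That precision is optimal up to an additive constant. The rounded-panel algorithm cannot offer such a guarantee.

Several questions remain. We have run no experiments, and operation counts need not predict the speed of the sparse products. It would be useful to remove the factor $n_b$ from the dense variant and the logarithm from Theorem~\ref{thm:adaptfp}. We do not know whether a deterministic rule can attain $\omega=O(\sqrt n)$ in $O(n^2n_b)$ operations. Finally, our lower bound concerns storage, and we do not claim a lower bound on arithmetic.

\section{AI Usage Disclosure}

This paper was written by an AI model (Claude). The proofs have not been independently checked.

\appendix
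\section{Rounding with Feedback in Finite Precision}\label{app}

\begin{lemma}
Run the procedure of Lemma~\ref{lem:feedback} scaled so that $\eta\sqrt n=1/2$. Suppose that each stored $c_{ik}$, $\xi_i$, $v_{ik}$ and updated $g_{ij}$ is within $\zeta\le1/(100n^2)$ of the value of its formula at the previously stored numbers. Structural zeros and finished columns are kept exactly. Then $\|X\|\le3\eta\sqrt n$.
\end{lemma}

\begin{proof}
Define $y_{ik}$ and $z_{ik}$ from the stored values. We show by induction that both are at least $1-(i+k)/(4n)$, and hence at least $1/4$. While this holds, $\|\xi\|<1$ and the steps are well defined.

An exact step preserves the norm of $[G\ V]$, and storing the result changes the matrix by at most $(n+1)\zeta$ in norm. Hence $\|[G\ V]\|\le1+n(n+1)\zeta\le1.02$. The number $d=g_{kk}g_{ii}\xi_i$ is therefore within $2\zeta$ of $x_{ik}-c_{ik}$. The recurrences \eqref{eq:rec} hold with this $d$, except that $y_{i,k+1}$ may be smaller by $3\zeta$. Their denominators are at least $1/2$, since $i+k<2n$. So each recurrence lowers its quantity by at most
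\[
2\Bigl(\frac1{4\sqrt n}+2\zeta\Bigr)^2+3\zeta\le\frac1{4n},
\]
which completes the induction.

The errors in $c_{ik}$, $\xi_i$ and $v_{ik}$ make $x_{ik}$ differ from $(GV^T+VG^T)_{ik}$ by at most $5\zeta$. Since $\pm(GV^T+VG^T)\preceq GG^T+VV^T$, we obtain $\|X\|\le1.02^2+5n\zeta\le3/2$.
\end{proof}

Each formula involves sums of $O(n)$ terms whose absolute values have a bounded total, and denominators bounded away from zero. Floating-point arithmetic with machine epsilon $\epsilon_h$ thus gives $\zeta=O(n\epsilon_h)$. So $3\log_2n+O(1)$ bits suffice, whatever the tolerance $\epsilon$.

\end{document}
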